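\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}[theorem]{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cp}{cap}
\newcommand{\IM}{\textnormal{\textsc{Induced Matching}}}
\newcommand{\ConVC}{\textnormal{\textsc{Connected Vertex Cover}}}
\newcommand{\CapVC}{\textnormal{\textsc{Capacitated Vertex Cover}}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
  \textsc{#1}\smallskip\\
  \begin{tabularx}{\textwidth}{@{}l@{\hspace{4pt}}X}
    \textbf{Input:} & #2\\ \textbf{Question:} & #3
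  \end{tabularx}\end{minipage}\end{center}}

\title{Short Proofs of Essentially Tight Kernels\\ for Weakly Closed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koana, Komusiewicz, and Sommer [Algorithmica 2023] proved that \CapVC{} and \ConVC{} have
kernels of size $k^{\Oh(\gamma)}$ and that \IM{} has a kernel of size
$(\gamma k)^{\Oh(\gamma)}$, where $k$ is the solution size and $\gamma$ is the weak closure
number. We give a short proof of all three results that starts from the definition of weak
closure and invokes no external theorem. It has two ingredients. The first is a count of the
neighborhoods outside a vertex cover, which groups vertices by their last $\gamma$ neighbors.
The second is a single deletion rule for \IM{}, after which every no-instance has a vertex
cover of size $\Oh(\gamma k^2)$. As a by-product, the kernel for \IM{} shrinks to size
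$k^{\Oh(\gamma)}$.
\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time.
A problem with parameter $k$ has a \emph{kernel} of size $g(k)$ if each instance can be turned,
in polynomial time, into an equivalent one whose size and parameter are at most $g(k)$. For many
problems, a polynomial $g$ is attainable only on restricted inputs. A well-studied restriction is
bounded \emph{degeneracy} $d$: the vertices can be ordered so that each has at most $d$ later
neighbors. On such graphs, \CapVC{}, \ConVC{}, and \IM{} have kernels of size
$k^{\Oh(d)}$~\cite{CGH17,CPPW12,EKKW10,KPSX11}, where $k$ is the solution size.

Motivated by social networks, Fox et al.~\cite{FRSWW20} introduced a weaker requirement on the
ordering, which limits only the common neighbors of nonadjacent vertices.

\begin{definition}[\cite{FRSWW20}]
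For a vertex $v$ of a graph $G$, let $\cl_G(v)$ be the maximum of $|N(v)\cap N(w)|$ over all
$w\notin N[v]$, or $0$ if there is no such $w$. The graph $G$ is \emph{weakly $\gamma$-closed}
if it has a \emph{closure ordering}, that is, a vertex ordering $v_1,\dots,v_n$ with
$\cl_{G[\{v_i,\dots,v_n\}]}(v_i)<\gamma$ for all $i$. The least such integer $\gamma\ge1$ is the
\emph{weak closure number} of $G$.
\end{definition}

We always have $\gamma\le d+1$, whereas complete graphs have $\gamma=1$ and unbounded
degeneracy. The main result of Koana, Komusiewicz, and Sommer~\cite{KKS23} carries the three
kernels over to weakly closed graphs, with size $k^{\Oh(\gamma)}$ for the two vertex cover
problems and $(\gamma k)^{\Oh(\gamma)}$ for \IM{}. Unless coNP $\subseteq$ NP/poly, the exponent
must grow linearly with $\gamma$, because it must grow linearly with $d$~\cite{CGH17,CPPW12}.

Their proof has two substantial parts.\footnote{Descriptions of the proofs in~\cite{KKS23} refer
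to the arXiv version.} The first shows that the vertices outside a vertex cover of size $s$ have
$\Oh(3^{\gamma/3}s^{2\gamma+3})$ different neighborhoods. It treats earlier and later neighbors
separately, and uses the Frankl--Wilson theorem~\cite{FW81} and the bound of Fox et al.\ on the
number of maximal cliques. The second reduces \IM{} to graphs with a vertex cover of size
$\Oh(\gamma^7k^8)$. It combines a rule based on maximum matchings, two rounds of a Ramsey-type
lemma, a lemma on bipartite graphs, and the linear programming relaxation of \textsc{Vertex
Cover}.

Later work offers another route to the first part. Lokshtanov and Surianarayanan~\cite{LS21}
showed that the closed neighborhoods of a weakly $\gamma$-closed graph have VC-dimension at most
$6\gamma$, so the Sauer--Shelah lemma~\cite{Sau72,She72} gives $\Oh(s^{6\gamma})$ neighborhoods.
A bound on the VC-dimension also follows from the results of Cheng, Mock, and
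Rossmanith~\cite{CMR26} on co-matchings. This route needs a structural theorem followed by an
extremal one, and it leaves the second part untouched. We know of no earlier simplification of
that part.

\paragraph{Our Results.}
We prove that all three problems have kernels of size $k^{\Oh(\gamma)}$
(Theorems~\ref{thm:capvc}, \ref{thm:convc}, and~\ref{thm:im}). We keep the plan
of~\cite{KKS23}, which is to bound a vertex cover, remove twins, and count neighborhoods, but we
replace both substantial parts by direct arguments.

For the first part, we group the vertices by their last $\gamma$ neighbors. Three applications of
the definition of weak closure show that each group has at most $\gamma s$ different
neighborhoods (Lemma~\ref{lem:count}). This gives $\Oh(\gamma s^{\gamma+1})$ neighborhoods in
total, which improves both bounds above and needs no result on set systems or cliques.

For the second part, we call a vertex \emph{heavy} if it has many later neighbors, and we delete
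every vertex with many heavy later neighbors. Then the heavy vertices and the other vertices each
induce a sparse graph, and greedy selection yields an induced matching of size $k$ or a vertex
cover of size $\Oh(\gamma k^2)$ (Lemma~\ref{lem:cover}). As this bound is linear in $\gamma$,
the factor $\gamma^{\Oh(\gamma)}$ disappears from the kernel size.

Several ingredients are borrowed. Observation~\ref{obs:q} is from~\cite{KKS23}. The twin rules
are standard; those for the vertex cover problems follow Cygan et al.~\cite{CGH17}. Exchanging a
solution vertex for a later neighbor is the idea behind the \textsc{Independent Set} kernel
of~\cite{KKS20a} and the matching rule of~\cite{KKS23}. Vertices with many later neighbors also
occur in the bipartite lemma of~\cite{KKS23}. The extraction of an induced matching from a
matching in a degenerate graph is as in Erman et al.~\cite{EKKW10}. We prove each of these facts
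where it is used. The further results of~\cite{KKS23}, such as its lower bounds, are not treated
here.

\paragraph{Preliminaries.}
Graphs are finite and simple. For a vertex set $X$, the set $N[X]$ consists of $X$ and all
neighbors of its vertices. For a matching $M$, the set of its endpoints is $V(M)$. Two vertices
are \emph{twins} if they have the same open neighborhood; in particular, twins are nonadjacent.

Deleting vertices never increases $\cl$. Hence, $\gamma$ and a closure ordering can be found in
polynomial time by repeatedly removing a vertex that minimizes $\cl$, and the ordering remains a
closure ordering on every induced subgraph. We fix $\gamma$ and this ordering throughout. Our
rules change the graph only by deleting vertices. We write $Q(v)$ for the set of \emph{posterior
neighbors} of $v$, that is, its neighbors in the current graph that come after it. The following
is the only property of the ordering that we need.

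\begin{observation}\label{obs:q}
If a vertex $v\ne u$ has at least $\gamma$ neighbors in $Q(u)$, then $v$ is adjacent to $u$.
\end{observation}
\begin{proof}
These neighbors are common neighbors of $u$ and $v$ that come after the earlier of the two. If
$u$ and $v$ are nonadjacent, then there are fewer than $\gamma$ such vertices.
\end{proof}

Instances with $k\le1$ can be solved by brute force, so we assume $k\ge2$. Then
$\gamma\le k^\gamma$, and constants are $k^{\Oh(1)}$. To \emph{return} Yes or No means to output
a constant-size instance with that answer.

\section{Variants of Vertex Cover}

All three kernels rest on the lemma below. Let $\beta(s):=\sum_{i=0}^{\gamma}\binom si$. We use
two elementary estimates:
\begin{equation}\label{eq:beta}
  \beta(s)\le e s^\gamma\quad\text{for } s\ge1,
  \qquad\qquad
  \beta(s)\le (es/\gamma)^\gamma\quad\text{for } s\ge\gamma.
\end{equation}
The first follows from $\binom si\le s^\gamma/i!$ for $i\le\gamma$, and the second from
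$(\gamma/s)^\gamma\beta(s)\le(1+\gamma/s)^s\le e^\gamma$.

\begin{lemma}\label{lem:count}
Let $G$ be a weakly $\gamma$-closed graph with a vertex cover $S$ of size at most $s$, where
$s\ge1$. Then the vertices outside $S$ have at most $\gamma s\,\beta(s)$ different neighborhoods.
\end{lemma}
\begin{proof}
Keep one vertex outside $S$ for each neighborhood. Label each kept vertex by the set of its last
$\gamma$ neighbors, or by its whole neighborhood if it has fewer. There are at most $\beta(s)$
labels. Thus, it suffices to show that the set $A$ of kept vertices with a given label $L$ has
size at most $\gamma s$. We may assume $|A|\ge2$. Then $|L|=\gamma$, since otherwise all of $A$
would have neighborhood $L$.

We claim that a vertex $x\in S$ with at least $\gamma$ neighbors in $A$ is adjacent to all of
$A$. This is clear for $x\in L$. Otherwise, $x$ precedes all of $L$ by the choice of the labels,
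and we apply Observation~\ref{obs:q} three times.
\begin{enumerate}
\item \emph{$x$ precedes all of $A$.} A vertex $v\in A$ before $x$ would have $L\subseteq Q(v)$.
  It would then be adjacent to the other vertices of $A$, but $A$ is independent.
\item \emph{$x$ is adjacent to all of $L$.} By Step~1, $Q(x)$ contains $\gamma$ vertices of $A$,
  and every vertex of $L$ is adjacent to these.
\item \emph{$x$ is adjacent to all of $A$.} By Step~2, $Q(x)$ contains the $\gamma$ vertices of
  $L$, and every vertex of $A$ is adjacent to these.
\end{enumerate}
Let $S_A$ be the set of vertices adjacent to all of $A$. By the claim, at most $(\gamma-1)s$
vertices of $A$ have a neighbor in $S\setminus S_A$. All other vertices of $A$ have neighborhood
$S_A$, so there is at most one of them. Hence, $|A|\le(\gamma-1)s+1\le\gamma s$.
\end{proof}

The bound is optimal up to the factor $\gamma s$. To see this, take an independent set $S$ of
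size $s$ and add a vertex with neighborhood $T$ for each $T\subseteq S$ with $|T|\le\gamma$. Any
ordering that ends with $S$ shows that this graph is weakly $\gamma$-closed.

\subsection{Capacitated Vertex Cover}

We begin with the two problems whose solutions are themselves small vertex covers.

\problemdef{Capacitated Vertex Cover}
{A graph $G$, capacities $\cp\colon V(G)\to\mathbb N$, and an integer $k$.}
{Is there a set $C$ of at most $k$ vertices and an assignment of each edge to an endpoint in $C$
such that each $v\in C$ receives at most $\cp(v)$ edges?}

\begin{rrule}\label{rr:cap}
If $T$ is a set of $k+2$ pairwise twins, then delete a vertex $v\in T$ of minimum capacity and
lower the capacity of each neighbor of $v$ by one. Return No if a capacity becomes negative.
\end{rrule}

\begin{lemma}\label{lem:cap}
Reduction Rule~\ref{rr:cap} is correct.
\end{lemma}
\begin{proof}
A vertex cover $C$ of size at most $k$, in $G$ or in $G-v$, misses some
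$u\in T\setminus\{v\}$ and therefore contains $N(u)=N(v)$.

Let $C$ be a solution for $G$. If $v\in C$, then swap the roles of $u$ and $v$. This is an
automorphism of $G$, and it gives a solution because $\cp(u)\ge\cp(v)$ and $u$ received no edge.
So assume $v\notin C$. Then each neighbor of $v$ receives its edge to $v$. Hence, no capacity
becomes negative, and dropping these edges solves the reduced instance. Conversely, a solution of
the reduced instance contains $N(v)$. We extend it to $G$ by assigning each edge at $v$ to its
other endpoint, which has regained one unit of capacity.
\end{proof}

\begin{theorem}\label{thm:capvc}
\CapVC{} has a kernel with at most $5\gamma k^{\gamma+2}$ vertices and size $k^{\Oh(\gamma)}$.
\end{theorem}
\begin{proof}
Apply Reduction Rule~\ref{rr:cap} exhaustively. Now at most $k+1$ vertices share a neighborhood.
A yes-instance has a vertex cover of size at most $k$, so by Lemma~\ref{lem:count}
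and~\eqref{eq:beta} it has at most
\[
  k+(k+1)\cdot\gamma k\cdot ek^\gamma\le5\gamma k^{\gamma+2}
\]
vertices. If the graph has more than $5\gamma k^{\gamma+2}$ vertices, then return No. Otherwise,
lower each capacity that exceeds the degree of its vertex to that degree, and output the instance.
\end{proof}

\subsection{Connected Vertex Cover}

The connected variant is handled in the same way.

\problemdef{Connected Vertex Cover}
{A graph $G$ and an integer $k$.}
{Does $G$ have a vertex cover $C$ of size at most $k$ such that $G[C]$ is connected?}

\begin{rrule}\label{rr:con}
If $T$ is a set of $k+2$ pairwise twins, then delete a vertex $v\in T$.
\end{rrule}

\begin{theorem}\label{thm:convc}
\ConVC{} has a kernel with at most $5\gamma k^{\gamma+2}$ vertices and size $k^{\Oh(\gamma)}$.
\end{theorem}
\begin{proof}
The swap in the proof of Lemma~\ref{lem:cap} turns any solution for $G$ into one that avoids $v$,
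and this is a solution for $G-v$. Conversely, a solution for $G-v$ contains $N(v)$ and so is a
solution for $G$. Thus, Reduction Rule~\ref{rr:con} is correct. We apply it exhaustively and count
as in Theorem~\ref{thm:capvc}.
\end{proof}

\subsection{Induced Matching}

For the third problem, a small vertex cover has to be obtained first.

\problemdef{Induced Matching}
{A graph $G$ and an integer $k$.}
{Does $G$ have a matching of size $k$ such that no edge of $G$ joins two of its edges?}

Let $D:=2\gamma k$, and call a vertex $v$ \emph{heavy} if $|Q(v)|\ge D$ in the current graph. The
next lemma shows that a heavy vertex can always be given a partner, as long as the rest of the
solution avoids it and its neighbors.

\begin{lemma}\label{lem:free}
If $|X|\le2k$ and $v\notin N[X]$, then fewer than $D$ vertices of $Q(v)$ lie in $N[X]$.
\end{lemma}
\begin{proof}
No vertex of $X$ is equal or adjacent to $v$. Hence, $X$ is disjoint from $Q(v)$, and by
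Observation~\ref{obs:q} each vertex of $X$ has fewer than $\gamma$ neighbors in $Q(v)$.
\end{proof}

\begin{rrule}\label{rr:heavy}
If $Q(v)$ contains at least $D$ heavy vertices, then delete $v$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:heavy} is correct.
\end{lemma}
\begin{proof}
Induced matchings of $G-v$ are exactly the induced matchings of $G$ that avoid $v$. So let $M$ be
an induced matching of size $k$ in $G$ with an edge $vv'$, and let $X:=V(M)\setminus\{v,v'\}$.
Since $v\notin N[X]$, Lemma~\ref{lem:free} gives a heavy vertex $w\in Q(v)\setminus N[X]$.
Applied to $w$, it gives a vertex $w'\in Q(w)\setminus N[X]$. Both come after $v$, so replacing
$vv'$ by $ww'$ yields an induced matching of size $k$ that avoids $v$.
\end{proof}

\begin{lemma}\label{lem:cover}
If Reduction Rule~\ref{rr:heavy} does not apply, then $G$ has an induced matching of size $k$ or
a vertex cover of size at most $18\gamma k^2$.
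\end{lemma}
\begin{proof}
Let $H$ be the set of heavy vertices and let $M$ be a maximal matching of $G-H$. Then
$H\cup V(M)$ is a vertex cover. If its size exceeds $18\gamma k^2=9Dk$, then $|H|\ge Dk$ or
$|M|\ge4Dk$.

\textbf{Case 1:} $|H|\ge Dk$. Repeatedly select the first remaining vertex of $H$ and discard it
together with its posterior neighbors in $H$. Since the rule does not apply, each round discards
at most $D$ vertices. We thus obtain pairwise nonadjacent heavy vertices $v_1,\dots,v_k$. For
$i=1,\dots,k$ in turn, choose
\[
  w_i\in Q(v_i)\setminus N[X_i],\qquad\text{where }
  X_i:=\{v_j\mid j\ne i\}\cup\{w_j\mid j<i\}.
\]
Lemma~\ref{lem:free} allows this: each earlier $w_j$ was chosen outside $N[v_i]$, so
$v_i\notin N[X_i]$. The edges $v_1w_1,\dots,v_kw_k$ form an induced matching.

\textbf{Case 2:} $|M|\ge4Dk$. Any $m\ge1$ edges of $M$ have $2m$ endpoints, none of them heavy.
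Counting each edge of $G$ at its earlier endpoint, we see that these vertices span fewer than
$2mD$ edges. Hence, one of the $m$ edges is joined to fewer than $4D$ of the others. Repeatedly
select such an edge among the remaining edges of $M$ and discard it together with those joined to
it. Each round discards at most $4D$ edges, so we select an induced matching of size $k$.
\end{proof}

It remains to remove twins.

\begin{rrule}\label{rr:twin}
If $u$ and $v$ are distinct twins, then delete $v$.
\end{rrule}

An induced matching that uses $v$ cannot use $u$, because the partner of $v$ is adjacent to $u$.
We may therefore replace $v$ by $u$, so the rule is correct.

\begin{theorem}\label{thm:im}
\IM{} has a kernel with at most $\gamma^2(7k)^{2\gamma+2}$ vertices and size $k^{\Oh(\gamma)}$.
\end{theorem}
\begin{proof}
Apply Reduction Rules~\ref{rr:heavy} and~\ref{rr:twin} until neither applies; this takes
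polynomial time. By Lemma~\ref{lem:cover}, a reduced no-instance has a vertex cover of size at
most $s:=18\gamma k^2$. By~\eqref{eq:beta}, we have
$\beta(s)\le(18ek^2)^\gamma\le(7k)^{2\gamma}$. Since there are no twins, Lemma~\ref{lem:count}
bounds the number of vertices of such an instance by
\[
  s+\gamma s\,(7k)^{2\gamma}\le\gamma^2(7k)^{2\gamma+2}.
\]
If the reduced graph has more than $\gamma^2(7k)^{2\gamma+2}$ vertices, then return Yes.
Otherwise, output the reduced instance.
\end{proof}

\end{document}
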